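# Uniform bounds for the discrete Lyapunov functional of cyclic systems with variable delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balázs and Garab constructed a sign-counting Lyapunov functional $V$ for unidirectional cyclic systems with one variable delay. They proved that $V$ is finite on backward-bounded solutions if all iterates of the delayed argument share a Lipschitz constant. For uniformly Lipschitz systems we remove this hypothesis and replace finiteness by an explicit bound, which is optimal up to an absolute factor. We allow several delays, discontinuous delays, and two-way coupling across undelayed links. For scalar pure-delay equations we find the exact threshold, $2m-\frac1{2m}$, for a bounded solution with $V\ge m$. We also extend the strict decrease of $V$ at double zeros, and prove a backward growth estimate asked for by Balázs, Garab and Rauscher.

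## 1. Previous results and what is new

The functional $V$ was developed by Mallet-Paret [7] and Mallet-Paret and Sell [9] for constant delays, and by Krisztin and Arino [6] for scalar equations with variable delay. The strongest results I know for variable delays are the following.

* **Balázs and Garab [1]** treat unidirectional cyclic systems with one continuous, strictly increasing delayed argument $\eta$. They prove that $V$ is nonincreasing, drops at double zeros, and forces regularity when it stays constant (Theorems 3.3–3.5). They prove finiteness on backward-bounded solutions (Theorem 3.9) under a linear growth condition (H₄) and the hypothesis
$$\text{(H}_5\text{)}\qquad \sup_k \operatorname{Lip}(\eta^k)<\infty ,$$
and separately for one class of implicit delays. Hypothesis (H₅) already fails for $\eta(t)=t-1+\varepsilon\sin 2\pi t$. They conjecture an extension to bidirectional systems with several delays.
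* **Bartha, Garab and Krisztin [3]** treat scalar equations with state-dependent delay. They bound $V$ on the global attractor under an additional condition, verified for two classes of delays. For general increasing delayed arguments they write: "we do not expect the discrete Lyapunov function to be bounded on the global attractor."
* A bound on $V$ is known to limit backward growth for scalar equations [3, 6], and for unidirectional systems with constant delay [5] or threshold delay [2]. **Balázs, Garab and Rauscher [2]** ask for this estimate for systems with more general delays. They identify it as the missing step in extending their Morse decomposition.

The new results are as follows.

1. Theorem 1 gives monotonicity and an explicit uniform bound for arbitrary nondecreasing delayed arguments with bounded delay. In particular, $V$ is bounded on the attractor under the standing hypotheses of [3], contrary to the expectation there.
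2. Theorem 2 gives strict decrease and regularity. With Theorem 1, it proves the extension conjectured in [1] when two-way coupling occurs only across undelayed links. An example shows that this restriction cannot simply be dropped.
3. Theorem 3 gives the exact threshold for scalar pure-delay equations.
4. Theorem 4 gives the estimate asked for in [2].

## 2. Setting and statements

Fix $n\ge1$, $\delta\in\{\pm1\}$ and $r>0$. Extend the components $x^0,\dots,x^{n-1}$ to all $i\in\mathbb Z$ by $x^{i+n}=\delta x^i$. Consider
$$
\dot x^i(t)=d_i(t)x^{i-1}(t)+a_i(t)x^i(t)+b_i(t)\,x^{i+1}(\eta_{i+1}(t)), \tag{L}
$$
where $a_i,b_i,d_i,\eta_i$ are $n$-periodic in $i$. Write $\tau_i(t)=t-\eta_i(t)$ and $y_\pm=\max(\pm y,0)$. We always assume:

**(A)** Each $\eta_i$ is nondecreasing and $0\le\tau_i\le r$. The coefficients are locally integrable, $b_i,d_i\ge0$, and $d_i\tau_i=0$.

Some results also use:

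**(B)** The coefficients are locally bounded, and each $b_i$ is locally bounded away from $0$. Each index is either *undelayed* ($\tau_i\equiv0$) or *delayed* ($\tau_i>0$, with $\eta_i$ continuous and strictly increasing). The number $\nu$ of delayed indices in $\{0,\dots,n-1\}$ is positive.

A solution on an interval $I$ is continuous, including its history. It is locally absolutely continuous on $I$ and satisfies (L) almost everywhere there.

Order the set
$$K(t)=\{(i,s): i\in\mathbb Z,\ \eta_i(t)\le s\le t\}$$
lexicographically, and put
$$x(i,s)=x^i(s),\qquad T(i,s)=(i+n,s),\qquad \phi(i,s)=(i+1,\eta_{i+1}(s)).$$
Thus $\phi(i,t)$ is the immediate successor of $(i,t)$ in $K(t)$. Let $\|x\|_t=\max_{K(t)}|x|$. By Gronwall's inequality, if $\|x\|_t$ vanishes at one time, it vanishes at all later times.

If $\|x\|_t>0$, count the sign changes of $x$ on $K(t)\cap\{0\le i<n\}$. Round this number up to the nearest integer $V(t)$ with $(-1)^{V(t)}=\delta$, allowing $V(t)=\infty$. If $\|x\|_t=0$, put $V(t)=0$.

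The linear systems to which [1] reduces its equations are the case of (A) and (B) in which all $d_i=0$ and only the index $0$ (mod $n$) is delayed. In that case $V$ is the functional of [1].

**Theorem 1.** Assume (A), and for $\lambda\ge0$ put
$$\Gamma_\lambda=\sum_{i=0}^{n-1}\Big[(\lambda+a_i)_++d_i+b_ie^{\lambda\tau_{i+1}}\Big].$$

(a) $V$ is nonincreasing along every solution.

(b) If $x$ is a solution on $(-\infty,t]$ with $|x(s)|=O(e^{\gamma|s|})$ as $s\to-\infty$, and $0\le\gamma<\lambda$, then
$$(\lambda-\gamma)V(t)\le\liminf_{s\to-\infty}\frac1{|s|}\int_s^t\Gamma_\lambda .$$

(c) If $a_i,b_i,d_i\le C$, then every bounded solution on $(-\infty,t]$ satisfies
$$V(t)\le n\big(1+(1+e)Cr\big). \tag{1}$$

The bound (1) is optimal up to an absolute factor. Take $a_i=d_i=0$, $b_i=C$ and $\tau_i=r$, with $\theta:=Cr+\pi/2=m\pi/n$ and $\delta=(-1)^m$. Then $x^i(t)=\cos(Ct+i\theta)$ is a solution with $V=m=n(\frac12+\frac{Cr}\pi)$.

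Call $p=(i,s)$ *singular* if $x(\phi p)=0$ and $x(p)\,x(\phi^2p)\ge0$. In particular, every *double zero*, meaning $x(p)=x(\phi p)=0$, is singular.

**Theorem 2.** Assume (A) and (B), and put $R=(\nu+3)r$. Let $x$ be a solution on $[t-R,t]$ with $\|x\|_t>0$ and $V(t)<\infty$. If some $(i,t)$ is singular, then $V(t-R)>V(t)$.

Consequently, if $V(t-R-r)=V(t)<\infty$ and $\|x\|_t>0$, then no $(i,s)$ with $t-r\le s\le t$ is singular. In the setting of [1], this gives their regularity conclusion $x_t\in\mathcal R_{-\tau(t)}$.

**Example.** The system
$$\dot x^0(t)=x^1(t-\pi),\qquad \dot x^1(t)=\tfrac12x^0(t)-\tfrac12x^0(t-\pi)$$
has the form proposed in [1, Section 5], with $\delta=-1$. It violates only the condition $d_1\tau_1=0$. Its periodic solution $(1-\cos t,-\sin t)$ has the double zero $x^0(0)=x^1(-\pi)=0$. A nonincreasing functional of the state is constant on this orbit. So no such functional can be finite there and also drop at double zeros.

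**Theorem 3.** Let $m\ge2$, $\delta=(-1)^m$ and $\kappa_m=2m-\frac1{2m}$. Consider
$$\dot x(t)=\delta\, b(t)\,x(\eta(t)), \tag{2}$$
where $b$ and $\eta$ are continuous, $0<b\le C$, $\eta$ is strictly increasing, and $0<t-\eta(t)\le r$.

(a) If a backward-bounded entire solution has $V(t)\ge m$ for some $t$, then $Cr\ge\kappa_m$.

(b) If $Cr>\kappa_m$, then some equation of this class has a periodic solution with $V\equiv m$.

The value $\kappa_1=3/2$ is Myshkis's classical constant. The value $\kappa_2=15/4$ exceeds the Soboleva–Lillo constant $11/4+\ln2$, which allows nonmonotone $\eta$. See [4] for both classical results.

**Theorem 4.** Assume (A) and (B), with $|a_i|,d_i\le C$ and $0<\beta\le b_i\le C$. For each delayed index, suppose that $\tau_i\ge\tau_*>0$ and that $\eta_i$ has modulus of continuity $\omega$. For each integer $m\ge0$ there is $L=L(m,n,r,C,\beta,\tau_*,\omega)$ with the following property. Every solution on $[t-(m+5)r,\,t]$ with $V(t-(m+5)r)\le m$ satisfies
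$$\max_i\max_{[t-2r,t]}|x^i|\le L\,\|x\|_t .$$

### Nonlinear and state-dependent systems

Consider solutions with values in $[-M,M]^n$ of
$$\dot x^i(t)=f^i\big(t,x^{i-1}(t),x^i(t),x^{i+1}(\eta_{i+1}(t))\big),\qquad 0\le i<n. \tag{N}$$
Suppose that, on this range, $f^i(t,w,u,v)$ is continuous and $C$-Lipschitz in each of $w,u,v$, and is independent of $w$ when $\tau_i(t)>0$. Suppose also that, for some $\beta\ge0$,
$$\sigma f^i(t,w,0,v)\ge\beta|v|\qquad\text{whenever }\sigma=\pm1,\ \sigma w\ge0,\ \sigma v\ge0 .$$

Then each such solution solves a system (L) with $|a_i|\le C$, $0\le d_i\le C$, $\beta\le b_i\le C$ and $d_i\tau_i=0$. Indeed, take $a_i=[f^i(t,w,u,v)-f^i(t,w,0,v)]/u$, or $a_i=0$ if $u=0$. The hypotheses give
$$-Cw_--Cv_-+\beta v_+\le f^i(t,w,0,v)\le Cw_++Cv_+-\beta v_- .$$
The outer terms are the minimum and maximum of $dw+bv$ over $(d,b)\in[0,C]\times[\beta,C]$. Interpolating between the extremal pairs gives measurable $d_i,b_i$. When $\tau_i(t)>0$, use $w=0$ and $d_i=0$.

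So Theorems 1, 2 and 4 apply to (N). In particular:

**Corollary 5.** Let $f$ be as above with $\beta>0$, and let $\mathcal A\subset C([-r,0],[-M,M]^n)$ be compact, for example a global attractor. Let the delays be $\tau_i(x_t)$, where each $\tau_i:\mathcal A\to[0,r]$ is continuous and either identically zero or everywhere positive. Suppose that at least one is positive, and that each $t-\tau_i(x_t)$ is strictly increasing along solutions. Then there is $L\ge1$ such that every entire solution in $\mathcal A$ satisfies (1) and
$$\|x_s\|_\infty\le L^{1+(t-s)/r}\|x_t\|_\infty\qquad(s\le t).$$
In particular, no nonzero entire solution in $\mathcal A$ decays superexponentially.

*Proof.* These solutions share a Lipschitz constant. By compactness, their delayed arguments share a modulus of continuity and their positive delays share a positive lower bound. Apply Theorem 1(c), then iterate Theorem 4. ∎

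**Comparison with [1].** For nonlinear $f$, the bound (1) uses a Lipschitz constant uniform in $t$. This is automatic for $C^1$ nonlinearities that are autonomous or time-periodic, and it is equivalent to (H₄) for linear systems. For general nonautonomous $f$ it is stronger than (H₄). Also, Theorem 2 looks further back in time than [1, Theorem 3.4]: by $4r$ rather than two delay intervals.

## 3. A product inequality and the proof of Theorem 1

Call $m\ge1$ *admissible* if $(-1)^m=\delta$. For admissible $m$, an *$m$-chain* in $K(t)$ is a nondecreasing sequence $(p_j)_{j\in\mathbb Z}$ with $p_{j+m}=Tp_j$. The numbers $(-1)^jx(p_j)$ are $m$-periodic in $j$. The chain is *alternating* if they are all positive, and it is then strictly increasing.

Let $D\subset K(t)$ be an order interval containing exactly one point of each $T$-orbit. It contains exactly $m$ consecutive terms of any $m$-chain. Conversely, $m$ points of $D$ with alternating signs extend, after suitable indexing, to an alternating $m$-chain. Hence
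$$V(t)\ge m\iff K(t)\text{ contains an alternating $m$-chain}. \tag{3}$$
It follows that $V(t)$ can be computed by counting on any interval $[q,Tq)$ and rounding up. If $x(q)\neq0$, then $V(t)$ is exactly the number of sign changes on $[q,Tq]$.

For $u\le t$, define the *truncation* $(i,s)\wedge u=(i,\min(s,u))$. Since $\eta_i$ is nondecreasing, truncation maps $K(t)$ into $K(u)$. It preserves weak order and commutes with $T$.

Fix an admissible $m$ and $\lambda\ge0$. Writing $p_j=(i_j,s_j)$, define
$$P(t)=\sup\Big\{\prod_{j=1}^m e^{\lambda s_j}\big[(-1)^jx(p_j)\big]_+ : (p_j)\text{ is an $m$-chain in }K(t)\Big\}.$$
By (3), $P(t)>0$ exactly when $V(t)\ge m$. The construction is related in spirit to the positivity of exterior powers studied by Mallet-Paret and Nussbaum [8].

**Lemma 6.** Every solution on $[t_0,t]$ satisfies $P(t)\le P(t_0)\exp\int_{t_0}^t\Gamma_\lambda$.

*Proof.* Fix an $m$-chain $(p_j)$ in $K(t)$. For $u\in[t_0,t]$, let $F(u)$ be the product associated with the chain $(p_j\wedge u)$. Then $F$ is absolutely continuous and $0\le F\le P$. We claim that
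$$F'(u)\le\Gamma_\lambda(u)P(u)\quad\text{almost everywhere}. \tag{4}$$

We have $F'=0$ almost everywhere on $\{F=0\}$. So consider $u\notin\{s_j\}$ at which $F(u)>0$ and (L) holds. The truncated chain is alternating, hence strictly increasing.

Only the factors with $s_j>u$ vary near $u$; call these $j\in\{1,\dots,m\}$ *active*. Distinct active $j$ have distinct $i_j$ modulo $n$. Indeed, $i_{j'}=i_j+kn$ gives $p_{j'}\wedge u=p_{j+km}\wedge u$, so $j'=j+km$ and $k=0$.

Let $j$ be active, and put $i=i_j$ and $\sigma=(-1)^j$. The derivative of its factor $e^{\lambda u}\sigma x^i(u)$ is at most
$$
(\lambda+a_i)_+\,e^{\lambda u}\sigma x^i(u)
+d_i\,e^{\lambda u}[\sigma x^{i-1}(u)]_+
+b_ie^{\lambda\tau_{i+1}}\,e^{\lambda\eta_{i+1}(u)}[\sigma x(\phi(i,u))]_+ .
$$
The point $\phi(i,u)$ is the immediate successor of $(i,u)$ in $K(u)$. If $d_i(u)>0$, then $\tau_i(u)=0$, so $(i-1,u)$ is the immediate predecessor of $(i,u)$.

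In a strictly increasing chain, moving one point and its $T$-translates to an immediate neighbour gives another chain. Therefore, after multiplication by the other $m-1$ factors, the displayed expression is at most
$$\big[(\lambda+a_i)_++d_i+b_ie^{\lambda\tau_{i+1}}\big]P(u).$$
Summing over the active $j$ proves (4).

Let $P^*(u)=\sup_{[t_0,u]}P$, which is bounded and nondecreasing. Integrating (4) and taking the supremum over chains gives
$$P(t)\le P(t_0)+\int_{t_0}^t\Gamma_\lambda P^*.$$
The same holds at every earlier endpoint, so it holds with $P^*$ on the left. Gronwall's inequality finishes the proof. ∎

*Proof of Theorem 1.* By Lemma 6, $P(t)>0$ implies $P(t_0)>0$ for $t_0\le t$. With (3), this proves (a).

For (b), take any admissible $m\le V(t)$. For $s\le\min(t,0)$, each factor in the definition of $P(s)$ is at most $M'e^{(\lambda-\gamma)s}$, with $M'$ constant. Thus
$$0<P(t)\le (M')^m\exp\Big(m(\lambda-\gamma)s+\int_s^t\Gamma_\lambda\Big).$$
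Take logarithms, divide by $|s|$, and let $s\to-\infty$.

For (c), take $\gamma=0$ and $\lambda=1/r$. The quantity $d_{i+1}+b_ie^{\lambda\tau_{i+1}}$ is at most $2C$ when $\tau_{i+1}=0$, and at most $eC$ otherwise. Hence $\Gamma_\lambda\le n(1/r+C+eC)$, and (b) gives (1). ∎

## 4. Proof of Theorem 2

Suppose that some $(i,t)$ is singular but $V\equiv m<\infty$ on $[t-R,t]$. Note that $\|x\|_u>0$ throughout this interval. Put $t_*=t-(\nu+2)r$.

**Step 1. If $p=(i,s)$ is singular and $t_*<s\le t$, then $\phi p$ is a double zero.**

Suppose not. After replacing $x$ by $-x$ if necessary,
$$x(p)\ge0,\qquad x(\phi p)=0,\qquad x(\phi^2p)>0.$$
Put $s'=\eta_{i+1}(s)$. By (L), $\dot x^{i+1}>0$ almost everywhere near $s'$. Here we use $d_{i+1}=0$ if $i+1$ is delayed, and $x(p)\ge0$ otherwise. Hence $x(\phi(i,u))<0$ for all $u<s$ close to $s$.

Choose points $q_-<\phi p<q_+$ of $K(s)$ at which $x\ne0$, as follows. If $m\ge1$, take consecutive terms of an alternating $m$-chain. If $m=0$, take $q_+=Tq_-$. For $u$ close to $s$, truncation at $u$ preserves the signs of $q_\pm$ and of the whole chain. We find positive values of $x$ on both sides of $\phi(i,u)$, inside $[q_-\wedge u,\,q_+\wedge u]$.

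*On the right.* If $i+1$ is undelayed, use $\phi^2(i,u)$. If it is delayed, use $(i+1,s'+\varepsilon)$ with $\varepsilon>0$ small and fixed. Either choice works for all $u<s$ close to $s$.

*On the left.* If $x(p)>0$, use $(i,u)$. If $x(p)=0$, then $q_-<p$. In this case there are $u<s$ arbitrarily close to $s$ such that either $x^i(u)>0$, or $i$ is undelayed and $x^{i-1}(u)>0$. Otherwise, on a left neighbourhood of $s$ we would have both $x^i\le0$ and $\dot x^i-a_ix^i<0$, which is incompatible with $x^i(s)=0$. Use $(i,u)$ or $(i-1,u)$ accordingly.

For such $u$, there are at least two sign changes on $[q_-\wedge u,\,q_+\wedge u]$. If $m\geq 1$, the other $m-1$ arcs of the truncated chain in one period contribute at least one each. So $V(u)>m$, a contradiction.

**Step 2. Existence of a front.**

Call $(k,s)$ a *front* if $k$ is delayed, $(k,s)$ is a double zero, and $x^k$ does not vanish identically on any left neighbourhood of $s$.

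Let $(i,t)$ be singular, let $k$ be the first delayed index greater than $i$, and put $s_0=\eta_k(t)\ge t-r$. Repeated use of Step 1 shows that $(k,s_0)$ is a double zero.

Suppose that $x^k\equiv0$ on $[s_0-\nu r,s_0]$. Since $d_k=0$ and all $b_j>0$, the equations show successively, for $k\le j<k+n$, that $x^j\equiv0$ on $[s_0-\nu r,\,s_0-l_jr]$. Here $l_j\le\nu-1$ counts the delayed indices in $(k,j]$. Then $\|x\|_{s_0-(\nu-1)r}=0$, which is impossible.

So the maximal interval $[t_1,s_0]$ on which $x^k$ vanishes, possibly a single point, has $t_1>t-(\nu+1)r$. If $t_1<s_0$, the $k$-th equation and continuity give $x(\phi(k,t_1))=0$. In either case $(k,t_1)$ is a front.

**Step 3. Each front produces an earlier front with more sign changes.**

For a front $p=(k,s)$, let $c(p)$ be the number of sign changes on $[p,Tp]\subset K(s)$. Since $V(s)=m$,
$$c(p)\in\{m-1,m\}. \tag{5}$$
Let $p=(k,t_1)$ be a front with $t_1>t_*$. Let $k'$ be the next delayed index, and put $t_2=\eta_{k'}(t_1)$ and $z=(k',t_2)$. We claim that $z$ is a front and that $c(z)\ge c(p)+1$.

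By Step 1, $x^k,\dots,x^{k'-1}$ vanish at $t_1$, and $z$ is a double zero. If $x^{k'}$ vanished on a left neighbourhood of $t_2$, then $(x^k,\dots,x^{k'-1})$ would solve a homogeneous linear ODE on a left neighbourhood of $t_1$. It would vanish there, although $p$ is a front. So $z$ is a front.

For $u\in[t_2,t_1]$ we have $z\in K(u)$. Let $S(u)$ be the number of sign changes on $[T^{-1}z,z]\subset K(u)$. Then $S(t_2)=c(z)$. Also $S(t_1)=c(p)$, because $x$ vanishes on $[p,z]\subset K(t_1)$.

*The function $S$ is nonincreasing.* Define $\tilde x=(-1)^jx$ on $[T^jz,T^{j+1}z]$. This is continuous because $x(z)=0$. For $u\in[t_2,t_1]$ and $k'\le i<k'+n$, the points $(i,u)$ and $\phi(i,u)$ lie in $[z,Tz]$. So does $(i-1,u)$, unless $i=k'$, in which case $d_i=0$. Thus $\tilde x$ solves (L) on $[t_2,t_1]$, with $-\delta$ in place of $\delta$. Its functional $\tilde V$ rounds $S$ up to the opposite parity, so
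$$V+\tilde V=2S+1.$$
By Theorem 1(a), the left side is nonincreasing.

*It is not constant.* Since $V(t_1)<\infty$ and $p$ is a front, we may assume, replacing $x$ by $-x$ if necessary, that there is $s_*\in(\max(t_2,\eta_k(t_1)),t_1)$ with $x^k(s_*)>0$ and $x^k\ge0$ on $[s_*,t_1]$. Choose $S(t_1)+1$ points of alternating sign in $[T^{-1}z,z]\subset K(t_1)$, the last being $(k,s_*)$. For $u\in(s_*,t_1)$ close to $t_1$, their truncations keep these signs.

There are $u<t_1$ arbitrarily close to $t_1$ with $x(\phi(k,u))<0$. Otherwise $\dot x^k\ge a_kx^k$ and $x^k(t_1)=0$ would give $x^k\le0$, hence $x^k\equiv0$, on a left neighbourhood of $t_1$. Since $(k,s_*)<\phi(k,u)\le z$, such a $u$ has $S(u)\ge S(t_1)+1$. This proves the claim.

The front from Step 2 has $t_1>t_*+r$, so the claim can be applied twice. This raises $c$ by at least two, contradicting (5). ∎

## 5. Proof of Theorem 3

Put $\alpha=m/\kappa_m\in(\frac12,1)$.

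**Lemma 7.** Let $A,\rho>0$, $g\ge0$, and $Q=\int_0^A\min\{1,(g+s)/\rho\}\,ds$. Then
$$g+mA+(m-1)\rho\ge\kappa_m\,Q^\alpha\rho^{1-\alpha}.$$

*Proof.* Fix $A$ and $g$. For $\rho\ge A+g$, the product $Q\rho$ is constant. The right side equals $\kappa_m(Q\rho)^\alpha\rho^{1-2\alpha}$, so it decreases in $\rho$, while the left side increases. It therefore suffices to treat $\rho\le A+g$. In that range
$$Q=A-\frac{(\rho-g)_+^2}{2\rho}\le A-\frac{\rho-g}m+\frac{\rho}{2m^2}.$$
Hence $g+mA+(m-1)\rho\ge mQ+(\kappa_m-m)\rho$. The weighted AM–GM inequality concludes the proof. ∎

### Proof of (a)

Rescale time so that $C=1$. By Theorem 1, $V$ is finite and constant on some left half-line. Since $\kappa_m$ increases with $m$, we may assume that this constant is $m$.

By Theorem 2, $x(z)=0$ implies $x(\eta(z))\ne0$ on that half-line, so the zeros there are simple. Since $m\ge2$, every delay interval contains a zero. List the zeros as $z_1>z_2>\cdots\to-\infty$, and put
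$$I_j=(z_{j+1},z_j),\qquad u_j=\max_{I_j}|x|.$$

If $\eta(z_j)\in I_{j+k}$, then $x$ has $k$ sign changes on $[\eta(z_j),z_j]$, so $k\in\{m-1,m\}$. The sign of $\dot x(z_j)$ is opposite to the sign of $x$ on $I_j$. By (2), $\delta(-1)^k=-1$, and therefore
$$\eta(z_j)\in I_{j+m-1}.$$
In particular $|I_j|\le r$, and there is a unique $\xi_j\in I_j$ with $\eta(\xi_j)=z_{j+m}$. The function $|x|$ increases on $[z_{j+1},\xi_j]$, where $\eta$ takes values in $\bar I_{j+m}$. It decreases on $[\xi_j,z_j]$, where $\eta$ takes values in $\bar I_{j+m-1}$. Put
$$A_j=\xi_j-z_{j+1},\qquad B_j=z_j-\xi_j,\qquad \rho_j=\frac{u_j}{u_{j+m-1}},\qquad g_j=r-(\xi_j-z_{j+m})\ge0 .$$
By definition,
$$r=g_j+A_j+\sum_{k=1}^{m-1}(A_{j+k}+B_{j+k}). \tag{6}$$

On $[\xi_j,z_j]$ we have $|\dot x|\le u_{j+m-1}$. This gives $\rho_j\le B_j$ and
$$|x(s)|\le u_j\min\{1,(z_j-s)/\rho_j\}\qquad(s\in\bar I_j). \tag{7}$$
For $0\le s\le A_j$ we have $z_{j+m}-\eta(\xi_j-s)\le g_j+s$. Integrate (2) over $[z_{j+1},\xi_j]$ and use (7) on $\bar I_{j+m}$:
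$$\frac{u_j}{u_{j+m}}\le\int_0^{A_j}\min\Big\{1,\frac{g_j+s}{\rho_{j+m}}\Big\}\,ds .$$
Lemma 7 and $\rho_{j+m}\le B_{j+m}$ now give
$$g_j+mA_j+(m-1)B_{j+m}\ge\kappa_m\Big(\frac{u_j}{u_{j+m}}\Big)^{\alpha}\Big(\frac{u_{j+m}}{u_{j+2m-1}}\Big)^{1-\alpha}.$$

Average this over $1\le j\le J$. By (6) and the boundedness of $A_j$ and $B_j$, the left side averages to $r+O(1/J)$. The product of the right sides telescopes. Since $(u_j)$ is bounded above, that product is at least $c\,\kappa_m^J$, with $c>0$ independent of $J$. By AM–GM,
$$r+O(1/J)\ge c^{1/J}\kappa_m.$$
Let $J\to\infty$. ∎

### Proof of (b)

We start from a limiting profile modelled on Myshkis's example for $m=1$ (see [4]). Put $\ell=2+\frac1{2m^2}$ and $w=\ell-\frac1m>1$. On $[0,\ell]$ define
$$\psi(t)=(t-w)_+,\qquad X(t)=1-t+\tfrac12\psi(t)^2 .$$
Then $X(0)=1$, $X(1)=0$, $X(\ell)=-1$ and $\dot X=-X\circ\psi$. Extend $X$ by $X(t+\ell)=-X(t)$.

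For small $\varepsilon>0$, let $\psi_\varepsilon$ be the piecewise linear function through
$$(0,1-\ell),\quad(\varepsilon,0),\quad(w,\varepsilon),\quad(\ell-\varepsilon,1/m),\quad(\ell,1).$$
It is strictly increasing and satisfies $\psi_\varepsilon(t)\ge t-w$. As $\varepsilon\to0$, it tends to $\psi$ locally uniformly on $(0,\ell)$.

The function $h_\varepsilon=X\circ\psi_\varepsilon$ is positive on $(0,\ell)$ and vanishes at both ends. Its integrals over $[0,1]$ and $[1,\ell]$ both tend to $1$. By adding small multiples of two fixed bump functions to the constant $1$, we obtain continuous functions $\chi_\varepsilon\to1$ uniformly, equal to $1$ at $0$ and $\ell$, with
$$\int_0^1\chi_\varepsilon h_\varepsilon=\int_1^\ell\chi_\varepsilon h_\varepsilon=1 .$$

Define $x_\varepsilon(t)=\int_t^1\chi_\varepsilon h_\varepsilon$ on $[0,\ell]$, and extend it by $x_\varepsilon(t+\ell)=-x_\varepsilon(t)$. This is a $C^1$ function with the same zeros as $X$. We have $x_\varepsilon\to X$ uniformly, and $\dot x_\varepsilon\to-1=\dot X$ uniformly near $t=1$. So $X/x_\varepsilon$ extends to a positive, continuous, $\ell$-periodic function $q_\varepsilon$, and $q_\varepsilon\to1$ uniformly.

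On $[0,\ell]$ set
$$b=\chi_\varepsilon\cdot(q_\varepsilon\circ\psi_\varepsilon),\qquad \eta=\psi_\varepsilon-(m-1)\ell .$$
Extend $b$ and $t-\eta(t)$ periodically; both extensions are continuous. Then $x_\varepsilon$ solves (2), $\sup b\to1$ as $\varepsilon\to0$, and
$$0<t-\eta(t)\le(m-1)\ell+w=\kappa_m .$$

On $[\eta(0),0]=[1-m\ell,0]$ there are exactly $m-1$ sign changes, so $V(0)=m$. Since $V$ is periodic and monotone, $V\equiv m$. Choose $\varepsilon$ with $\kappa_m\sup b<Cr$ and rescale time. ∎

## 6. Proof of Theorem 4

We follow the two-stage scheme used for scalar equations in [3, 6]. First we find moderate values in every past interval. Then we show that a very large value creates too many sign changes. To handle systems we use a local triangular change of variables, a form of Pólya's factorization.

Take $t=0$ and $R=(m+5)r$, and suppose that no $L$ exists. Then there is a sequence of systems with the given constants, and of solutions $x_\mu$ on $[-R,0]$, such that
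$$V\le m\text{ on }[-R,0],\qquad \|x_\mu\|_0\le1,\qquad \max_i\max_{[-2r,0]}|x^i_\mu|\to\infty .$$
We pass to subsequences freely. In particular, we may assume that $\delta$ and the set of delayed indices do not depend on $\mu$. We usually suppress $\mu$.

For consecutive delayed indices $k<k'$, put $\ell=k'-k$. The *block* $X=(x^k,\dots,x^{k'-1})$ satisfies
$$\dot X=A(t)X+b_{k'-1}(t)\,v(t)\,e_\ell,\qquad v=x^{k'}\circ\eta_{k'}. \tag{8}$$
Here $A$ is tridiagonal, with superdiagonal $b_k,\dots,b_{k'-2}$.

We use two notions for a sequence $g=(g_\mu)$ of continuous functions on a fixed interval $J$.

* It is *tame* if $\min_{J'}|g_\mu|$ is bounded in $\mu$ for every nondegenerate compact interval $J'\subset J$.
* It has an *$l$-burst at $s$* if there are points $s_{\mu,1}<\dots<s_{\mu,l}$, all tending to $s$, at which $g_\mu$ has alternating signs and $\min_j|g_\mu(s_{\mu,j})|\to\infty$.

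**Lemma 8.** There is $h=h(n,C)>0$ with the following property. Let $J\subset[-R,0]$ be a compact interval of length at most $h$ on which $x^k$ is tame. Then $v$ is tame on $J$. If, in addition, $x^k$ has an $l$-burst at an interior point $s$ of $J$, then $v$ has an $(l+1)$-burst at $s$.

*Proof.* Let $\Pi$ take the lower triangular part of a matrix, including the diagonal. Solve
$$\dot G=-\Pi(GAG^{-1})\,G$$
in the invertible lower triangular matrices, with $G=I$ at the left end of $J$. The right side is uniformly bounded and Lipschitz in $G$ near $I$. So for small $h$ the solution exists on $J$, and its diagonal entries lie in $[\frac12,2]$.

The matrix $GAG^{-1}$ vanishes above its superdiagonal, and its superdiagonal entries are $A_{j,j+1}G_{jj}/G_{j+1,j+1}$. Also $Ge_\ell=G_{\ell\ell}e_\ell$. Put $(y_1,\dots,y_\ell)=GX$ and $y_{\ell+1}=v$. Then
$$y_1=G_{11}x^k,\qquad \dot y_j=c_jy_{j+1},\qquad \beta/4\le c_j\le4C\qquad(1\le j\le\ell).$$
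It suffices to prove both assertions for each pair $(y_j,y_{j+1})$. For $u<u'$ in $J$, the mean value theorem for integrals gives $\xi\in[u,u']$ with
$$y_j(u')-y_j(u)=y_{j+1}(\xi)\int_u^{u'}c_j. \tag{9}$$

Suppose that $y_j$ is tame. Given $J'$, choose $u$ and $u'$ in its first and last thirds at which $y_j$ stays bounded. Then (9) shows that $y_{j+1}$ is tame.

Suppose also that $y_j$ has an $l$-burst at $s$, and let $\Lambda_\mu\to\infty$ be the smallest absolute value at the burst points. For each small fixed $\varepsilon$ and all large $\mu$, tameness provides points in $[s-2\varepsilon,s-\varepsilon]$ and in $[s+\varepsilon,s+2\varepsilon]$ where $|y_j|\le\Lambda_\mu/2$. Letting $\varepsilon\to0$ slowly, we obtain such points $s_{\mu,0}<s_{\mu,1}$ and $s_{\mu,l+1}>s_{\mu,l}$ that tend to $s$.

The $l+1$ successive increments of $y_j$ along these points alternate in sign and have size at least $\Lambda_\mu/2$. By (9), $y_{j+1}$ has an $(l+1)$-burst at $s$. ∎

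**Every delayed component is tame on $[-R,0]$.** We prove this on $E_l=[\max(-R,-l\tau_*),0]$ by induction on $l$. On $E_1$ the delayed components are bounded by $1$.

Suppose the claim holds on $E_l$ but fails on $E_{l+1}$. Then, along a subsequence, $\min_J|x^{k'}|\to\infty$ for some delayed index $k'$ and some nondegenerate compact interval $J\subset E_{l+1}$.

Since $|x^{k'}|\le1$ on $[\eta_{k'}(0),0]$, the interval $J$ eventually lies to the left of $\eta_{k'}(0)$. As $\eta_{k'}(-R)<-R$, we have $J=\eta_{k'}(J_\mu)$ for an interval $J_\mu\subset[-R,0]$. The bound $\tau_{k'}\ge\tau_*$ gives $J_\mu\subset E_l$. The common modulus of continuity bounds $|J_\mu|$ from below.

Along a further subsequence, all $J_\mu$ contain a fixed nondegenerate compact interval $J'$ of length at most $h$. Let $k$ be the delayed index preceding $k'$. By the induction hypothesis and Lemma 8, $v=x^{k'}\circ\eta_{k'}$ is tame on $J'$. But $\min_{J'}|v|\ge\min_J|x^{k'}|\to\infty$, a contradiction.

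**Conclusion.** Suppose that all delayed components were uniformly bounded on $[-3r,0]$. Integrating (8) backward from $0$ would then bound every component on $[-2r,0]$, contrary to assumption. So, along a subsequence, some delayed component has a $1$-burst at a point of $[-3r,-\tau_*]$.

If a delayed component $x^k$ has an $l$-burst at $s\in(-R,0)$, then Lemma 8 gives an $(l+1)$-burst of $x^{k'}\circ\eta_{k'}$ at $s$. Along a subsequence, $\eta_{k'}(s)$ converges to some $s'\in[s-r,s-\tau_*]$. By equicontinuity, $x^{k'}$ has an $(l+1)$-burst at $s'$.

After $m+1$ such steps, a delayed component has an $(m+2)$-burst at a point of $[-(m+4)r,-\tau_*]$. For large $\mu$, its points lie in a subinterval of $[-R,0]$ of length less than $\tau_*$. They therefore all belong to $K(u)$, where $u$ is the latest of their times. Hence $V(u)\ge m+1$, a contradiction. ∎
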